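\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=4cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}

\newcommand{\matP}{\mathbb P}
\newcommand{\matE}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\En}{\mathcal E}
\newcommand{\girth}{\operatorname{girth}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Small cancellation monsters with fixed points]{Small cancellation monsters with fixed points on all $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit graphical small cancellation group that fixes a point in every $L^p$-space, $1<p<\infty$, and more generally in every complete $p$-uniformly convex space having expanders of unbounded girth. For $L^p$-spaces this answers a question of Gruber, Sisto and Tessera on graphical small cancellation groups. The group can be made to contain expanders isometrically, so these fixed point properties do not separate small cancellation monsters from Gromov's random monsters. Measure equivalence does: no group measure equivalent to a random monster acts non-elementarily on a hyperbolic space.
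\end{abstract}

\maketitle

\section*{Introduction}

There are two standard ways of turning a sequence of expanders into a group. In both, one labels the edges by words and declares the label of every closed path to be trivial. Independent random labels give Gromov's \emph{random monsters} \cite{Gromov,AD}. Labels satisfying the graphical small cancellation condition give Osajda's \emph{small cancellation monsters} \cite{Osajda}, whose Cayley graphs contain the expanders isometrically.

Groups of the second kind are acylindrically hyperbolic \cite{GS}. Gruber, Sisto and Tessera \cite{GST} proved that random monsters have no non-elementary\footnote{An action is non-elementary if it has two hyperbolic elements with no common fixed point on the boundary.} action on a Gromov hyperbolic space. Random monsters also fix points in a wide class of uniformly convex spaces, including all $L^p$-spaces with $1<p<\infty$, by a theorem of Naor and Silberman \cite{NS}. It was asked in \cite{GST} whether such fixed point properties are compatible with a non-elementary action on a hyperbolic space. Two classes were singled out: acylindrically hyperbolic groups and graphical small cancellation groups.

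For the first class and for $L^p$-spaces, Minasyan and Osin \cite{MO} gave a positive answer, which Dru\c{t}u and Mackay \cite{DM} extended to uniformly curved Banach spaces. Their group fixes a point in every finite-dimensional contractible space. It is therefore not a graphical $C'(1/6)$ group, since such a group acts freely on a contractible $2$-complex. As far as we know, the second class has remained open. Graphical small cancellation groups can have property~(T) \cite{OW}. But those defined by finite graphs are hyperbolic, and so act properly on some $\ell^p$ \cite{Yu}, and classical $C'(1/6)$ groups act properly on Hilbert space \cite{AO}.

Our main result is that a small cancellation monster can fix points in all the spaces covered by the theorem of Naor and Silberman. Their argument needs the labels of paths to be equidistributed, while small cancellation needs these labels to be sparse. We meet both requirements by labeling one graph many times, using the words of a Reed--Solomon code. Any $m$ edges then carry exactly independent labels, and two different labelings share fewer than $m$ edges.

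Our second result shows that the obstruction found in \cite{GST} persists for measurable cocycles, with no integrability assumption. In particular, the two kinds of monsters are never measure equivalent. For higher rank lattices, related results on actions and on cocycles are proved in \cite{Haettel} and \cite{GHL} respectively.

\subsection*{Statement of the theorems}
Let $p\geq2$. As in \cite{NS}, a geodesic space $Y$ is \emph{$p$-uniformly convex} if there is $0<\kappa\leq 1$ such that every $z\in Y$, every constant speed geodesic $(y_t)_{t\in[0,1]}$ and every $t\in[0,1]$ satisfy
\[
d(z,y_t)^p\leq(1-t)\,d(z,y_0)^p+t\,d(z,y_1)^p-\kappa\, t(1-t)\,d(y_0,y_1)^p .
\]
For a finite regular graph $\Delta=(V,E)$, let $\gamma_p(\Delta,Y)$ be the least $\gamma$ such that
\[
\frac1{|V|^2}\sum_{u,v\in V}d(f(u),f(v))^p\leq\frac{\gamma}{|E|}\sum_{uv\in E}d(f(u),f(v))^p\qquad\text{for all } f:V\to Y.
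\]
The group defined by a labeled graph $\Gamma$ is denoted by $G(\Gamma)$.

\begin{thm}\label{thm:fixed}
Let $0<\lambda\leq1/6$. Let $\Theta$ be a possibly empty $C'(\lambda)$ graph with finite components and girth larger than $1/\lambda$, labeled by a finite set $S_0$. There is an explicit $C'(\lambda)$ graph $\Gamma$ with finite components, labeled by $S_0\sqcup\{a,b,c\}$ and containing $\Theta$ as a union of components, with the following property.

Let $Y$ be a complete $p$-uniformly convex space, for any $p\geq2$. Suppose that there are finite connected regular graphs $\Delta_n$ of degree at least $3$ with
\begin{equation}\label{eq:hyp}
\girth(\Delta_n)\to\infty\qquad\text{and}\qquad\gamma_p(\Delta_n,Y)=o(\girth(\Delta_n)).
\end{equation}
Then every isometric action of $G(\Gamma)$ on $Y$ has a fixed point.
\end{thm}

The group does not depend on $p$, $Y$ or $(\Delta_n)$. Unlike in \cite{NS}, the girth need not be logarithmic in the number of vertices.

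\begin{cor}\label{cor:monster}
There is a finitely generated, torsion-free, acylindrically hyperbolic graphical $C'(1/6)$ group whose Cayley graph contains a sequence of expanders isometrically, and which has a fixed point in every isometric action on:
\begin{itemize}
\item an $L^p$-space, for any $1<p<\infty$, or a $p$-uniformly convex Banach lattice;
\item a Hadamard manifold of finite or infinite dimension;
\item a complete Euclidean building.
\end{itemize}
\end{cor}

\begin{remark}
The question of \cite{GST} was also posed for arbitrary $p$-uniformly convex spaces, and we do not settle it in that generality. Condition \eqref{eq:hyp} is not automatic. It fails for the Hadamard space obtained by gluing at their apexes the Euclidean cones over all finite regular graphs, each rescaled to girth $2\pi$; compare \cite{Kondo,MN}.
\end{remark}

We now turn to random monsters. Let $T$ be the standard symmetric generating set of the free group $F_k$, let $j\geq1$, and let $(\Omega_n)$ be a sequence of finite graphs. A random labeling $\alpha$ assigns to the edges independent uniform words of length $j$ in $T$, with reversed edges carrying inverse words. Let $G_\alpha$ be the quotient of $F_k$ by the labels of closed paths.

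\begin{thm}\label{thm:cocycle}
Suppose that all vertices of the $\Omega_n$ have degree at least $3$ and that $|\Omega_n|\to\infty$. Then the following holds for almost every $\alpha$.

Let $G_\alpha$ act ergodically on a standard probability space $(Z,\nu)$, preserving $\nu$. Let $\Lambda$ be a countable group acting by isometries on a separable geodesic hyperbolic space $X$, and let $\omega:G_\alpha\times Z\to\Lambda$ be a measurable cocycle. Then there is a measurable family $(B_z)_{z\in Z}$, either of non-empty bounded open subsets of $X$ or of non-empty finite subsets of $\partial X$, such that $B_{gz}=\omega(g,z)B_z$ for all $g$ and almost all $z$.

Consequently, no countable group measure equivalent to $G_\alpha$ acts non-elementarily on a geodesic hyperbolic space.
\end{thm}

\subsection*{Outline of proofs}
For Theorem~\ref{thm:fixed}, every graph $\Delta$ of large girth contributes to $\Gamma$ one labeled copy for each polynomial of degree less than $m$, where $m$ is a small multiple of the girth. Given an action on $Y$, the Poincar\'e inequality on these copies shows that $m$ steps of a certain random walk cost, up to the factor $\gamma_p(\Delta,Y)$, no more energy than one step. Passing to barycenters then multiplies the energy by $O(\gamma_p(\Delta,Y)/m)$, and iterating gives a fixed point.

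This use of averaging goes back to \cite{Gromov,NS}. Ces\`aro means are standard in the theory of nonlinear spectral gaps \cite{MN}, and combining countably many fixed point properties in one quotient is the strategy of \cite{MO}. Many labelings of a fixed graph, with almost independent labels on small sets of edges, are also used in \cite{OpenAI}; there they are random and serve a different purpose.

For Theorem~\ref{thm:cocycle}, we use stationary measures on the horofunction compactification, as in \cite{MT}. If there is no equivariant family, then two independent random walks move far from the basepoint, in different directions. But $G_\alpha$ has relators made of boundedly many long subwords, any two consecutive ones looking like independent walks. Such a relator cannot close up in a hyperbolic space. This replaces the linear progress estimate of \cite{GST}, which would require integrability.

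\section{Notation and background}\label{sec:notation}

A graph whose oriented edges are labeled by a set $S$ is \emph{reduced} if no two edges with the same label have the same origin or the same terminus. A \emph{piece} is a labeled path admitting two distinct label-preserving maps to the graph. A reduced graph satisfies $C'(\lambda)$ if every piece that is a subpath of a simple closed path of length $\ell$ has length less than $\lambda\ell$. Suppose that $\Gamma$ satisfies $C'(1/6)$ and has finite components. Then each component embeds isometrically in the Cayley graph of $G(\Gamma)$ \cite{Ollivier,GS}, and $G(\Gamma)$ is torsion-free \cite{Gruber} and either virtually cyclic or acylindrically hyperbolic \cite{GS}.

Let $Y$ be complete and $p$-uniformly convex with constant $\kappa$. Every finitely supported probability measure $\sigma$ on $Y$ has a barycenter $\beta$ such that, for all $z\in Y$,
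\begin{equation}\label{eq:var}
\int d(z,y)^p\,d\sigma(y)\geq\int d(\beta,y)^p\,d\sigma(y)+\kappa\,d(z,\beta)^p;
\end{equation}
see \cite[Section 3.1]{NS}.

Let $X$ be a separable geodesic hyperbolic space with basepoint $o$, and write $(x|y)_o$ for Gromov products. Choose $\delta$ so that, for all $x,y,z\in X\cup\partial X$ and every choice of $o$,
\[
(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta,
\]
and so that $(o|\xi)_y+(y|\xi)_o\geq d(o,y)-\delta$ for $y\in X$ and $\xi\in\partial X$.

Let $\bar X$ be the pointwise closure of the functions $h_y=d(\cdot,y)-d(o,y)$, $y\in X$. It is compact and metrizable, and isometries of $X$ act on it by homeomorphisms. Let $\bar X_F$ be the set of those $h\in\bar X$ that are bounded below. There is an equivariant Borel map $\bar X\setminus\bar X_F\to\partial X$; see \cite[Section 3]{MT} for these facts. On any geodesic $[y,y']$, a function $h\in\bar X$ takes a value at most $\frac12(h(y)+h(y')-d(y,y'))+O(\delta)$. Hence, for $h\in\bar X_F$,
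\begin{equation}\label{eq:diam}
\operatorname{diam}\{y\in X: h(y)<\inf h+R\}\leq 2R+O(\delta).
\end{equation}

\section{Proof of Theorem~\ref{thm:fixed}}

\subsection*{The graph}
Put $S=S_0\sqcup\{a,b,c\}$. Enumerate the finite connected regular graphs of degree at least $3$ and girth at least $32/\lambda$. Let $\Delta=(V,E)$ be one of them, with degree $D$ and girth $g$, and put $m=\lfloor\lambda g/8\rfloor$. Then
\begin{equation}\label{eq:m}
\lambda g/16\leq m<g\qquad\text{and}\qquad4(m+3)<\lambda(g-1).
\end{equation}
We make the following choices for $\Delta$.
\begin{itemize}
\item Orient the edges, number the edges at each vertex from $0$ to $D-1$, and fix an edge $e_*$.
\item Take a prime $q>\max\{|E|,|S|\}$ and identify $E$ with a subset of $\F_q$.
\item Take a surjection $t\mapsto s_t$ from $\F_q$ onto $S\cup\{1\}$, where $1$ is the empty word.
\item Take an integer $K\geq D$ and pairwise distinct integers $n(e,t)\in[K,2K]$, for $e\neq e_*$ and $t\in\F_q$. We take $K$ so large that the intervals $[K,2K]$ belonging to different graphs $\Delta$ are disjoint.
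\end{itemize}
Define the words
\[
W_{e,t}=b\,a^{n(e,t)}\,b\quad(e\neq e_*),\qquad W_{e_*,t}=b\,s_t\,b .
\]

For each polynomial $P$ over $\F_q$ of degree less than $m$, build a labeled graph $\Delta_P$ as follows. Replace each vertex of $\Delta$ by a \emph{spine}, a path labeled $c^{D-1}$ whose vertices are numbered from $0$ to $D-1$. Replace each edge $e$, oriented from $u$ to $v$, by a \emph{bridge}, a path labeled $W_{e,P(e)}$. The bridge runs from the spine of $u$ to the spine of $v$, and is attached to each spine at the vertex carrying the corresponding number of $e$.

Let $\Gamma$ be the disjoint union of $\Theta$ and all the $\Delta_P$, for all $\Delta$ and $P$. Put $G=G(\Gamma)$.

\subsection*{Small cancellation}
Each spine vertex meets exactly one bridge, through an edge labeled $b$, and bridges are labeled by positive words. So $\Gamma$ is reduced.

A simple closed path in $\Delta_P$ projects to a non-trivial closed path in $\Delta$ with no repeated edge. It therefore crosses at least $g$ bridges and has length at least $(g-1)K$. Let $\pi$ be a subpath of it that fully crosses $m$ bridges other than that of $e_*$. We claim that $\pi$ is not a piece.

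In $\Gamma$, a word $ba^nb$ with $n\geq2$ can only be read along a bridge, and $n$ determines the graph $\Delta$, the edge $e$ and the value of the polynomial at $e$. So a label-preserving map $\pi\to\Gamma$ has image in some $\Delta_Q$, where $Q$ agrees with $P$ at $m$ points. Thus $Q=P$, and the map sends each of the $m$ bridges to itself. Since $\Gamma$ is reduced, the map is the inclusion. This proves the claim.

A piece on our closed path therefore consists of at most $m+2$ portions of bridges and $m+3$ portions of spines. By \eqref{eq:m} its length is at most
\[
(m+3)(2K+2+D)\leq4(m+3)K<\lambda(g-1)K,
\]
as required. Finally, $\Delta_P$ has at most one edge with label in $S_0$. So a reduced path in $\Theta$ that also maps to $\Delta_P$ has length at most $1$. As $\Theta$ satisfies $C'(\lambda)$ and has girth larger than $1/\lambda$, the whole graph $\Gamma$ satisfies $C'(\lambda)$.

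\subsection*{Contracting the energy}
Let $G$ act by isometries on a complete $p$-uniformly convex space $Y$ with constant $\kappa$. Fix a graph $\Delta$ from our list and put $\gamma=\gamma_p(\Delta,Y)$.

From now on edges are traversed in either direction. We write $e^-$, $e^+$ and $\bar e$ for the origin, terminus and reverse of $e$. For $t\in\F_q$, let $w(e,t)\in G$ be the element read from vertex $0$ of the spine of $e^-$ to vertex $0$ of the spine of $e^+$, when the bridge of $e$ is labeled $W_{e,t}$. Thus $w(\bar e,t)=w(e,t)^{-1}$. For every $P$, the product of the elements $w(e,P(e))$ along a closed path in $\Delta$ is trivial. For $x=(x_v)\in Y^V$, define
\[
\En(x)=\matE\; d\bigl(x_{e^-},\,w(e,t)\,x_{e^+}\bigr)^p,
\]
where the directed edge $e$ and $t\in\F_q$ are independent and uniform.

\begin{lem}\label{lem:contract}
There is a constant $C$ such that for every $x\in Y^V$ there is $x'\in Y^V$ with
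\[
\En(x')\leq\frac{20^p\,\gamma}{\kappa^2m}\,\En(x)\qquad\text{and}\qquad\max_{v\in V} d(x_v,x'_v)^p\leq C\,\En(x).
\]
\end{lem}

\begin{proof}
Let $e_0,e_1,e_2,\dots$ be the non-backtracking random walk on $\Delta$, started at a uniform directed edge. It is stationary because $\Delta$ is regular. Let $t_1,t_2,\dots$ be uniform in $\F_q$, independent of each other and of the walk. Put $v_i=e_i^+$ and
\[
y_i=w(e_1,t_1)\cdots w(e_i,t_i)\,x_{v_i},\qquad y_0=x_{v_0}.
\]

\emph{Step 1.} We show that
\begin{equation}\label{eq:U}
\matE\,d(y_0,y_i)^p\leq U:=2^p\gamma\,\En(x)\qquad\text{for } 0\leq i\leq m.
\end{equation}
Fix a base vertex of $\Delta$. For each $P$, let $f_P(v)$ be the image of $x_v$ under the product of the $w(e,P(e))$ along a path from the base vertex to $v$. This does not depend on the path. Choose $P$ uniformly at random. Since $i\leq m<g$, the edges $e_1,\dots,e_i$ are distinct as unoriented edges. By interpolation, $P(e_1),\dots,P(e_i)$ are independent and uniform. Hence
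\[
\matE\,d(y_0,y_i)^p=\matE\,d(f_P(v_0),f_P(v_i))^p.
\]
Both $v_0$ and $v_i$ are uniform in $V$. By the triangle inequality through an independent uniform vertex, the right side is at most $2^p$ times the average of $d(f_P(u),f_P(v))^p$ over all $P$, $u$ and $v$. Now apply the Poincar\'e inequality to each $f_P$. The average of $d(f_P(e^-),f_P(e^+))^p$ over $P$ and $e$ is $\En(x)$, which gives \eqref{eq:U}.

\emph{Step 2.} For a directed edge $e$, let $\sigma_e$ be the average, over $0\leq i<m$, of the law of $y_i$ given $e_0=e$. Let $\beta_e$ be its barycenter. Put
\[
A_i=\matE\,d(\beta_{e_0},y_i)^p,\qquad\En'=\matE\,d\bigl(\beta_{e_0},w(e_1,t_1)\beta_{e_1}\bigr)^p .
\]
Applying \eqref{eq:var} to $\sigma_{e_0}$ with $z=y_0$, and using \eqref{eq:U}, gives $A_0\leq U/\kappa$. Therefore
\[
A_m\leq2^{p-1}(A_0+U)\leq2^pU/\kappa .
\]
Next apply \eqref{eq:var} to $\sigma_{e_1}$ with $z=w(e_1,t_1)^{-1}\beta_{e_0}$, and take expectations. Given $e_0,e_1,t_1$, the point $w(e_1,t_1)^{-1}y_{i+1}$ has the law of $y_i$ for the walk started at $e_1$. By stationarity we obtain
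\[
\frac1m\sum_{i=1}^{m}A_i\geq\frac1m\sum_{i=0}^{m-1}A_i+\kappa\,\En' .
\]
It follows that
\begin{equation}\label{eq:Eprime}
\En'\leq\frac{A_m}{\kappa m}\leq\frac{4^p\gamma}{\kappa^2m}\,\En(x).
\end{equation}

\emph{Step 3.} It remains to pass from edges back to vertices. Independently for each $v$, choose a uniform directed edge $\iota(v)$ with terminus $v$, and put $x'_v=\beta_{\iota(v)}$.

Let $e$ be a uniform directed edge and let $e'=\iota(e^+)$. As $D\geq3$, we can choose $f$ uniformly among the edges leaving $e^+$ other than $\bar e$ and $\bar e'$. By symmetry, both $(e,f)$ and $(e',f)$ have the law of $(e_0,e_1)$. Comparing $\beta_e$ and $\beta_{e'}$ with $w(f,t)\beta_f$ for a uniform $t$ gives
\[
\matE\,d(\beta_e,x'_{e^+})^p\leq2^p\En'.
\]
We also have
\[
d\bigl(x'_{v_0},w(e_1,t_1)x'_{v_1}\bigr)\leq d(x'_{v_0},\beta_{e_0})+d\bigl(\beta_{e_0},w(e_1,t_1)\beta_{e_1}\bigr)+d(\beta_{e_1},x'_{v_1}).
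\]
By Minkowski's inequality, the expectation of $\En(x')$ is at most $5^p\En'$. So \eqref{eq:Eprime} gives the first inequality of the lemma for some choice of $\iota$. For the second, the bound on $A_0$ gives $d(\beta_e,x_{e^+})^p\leq2|E|\,U/\kappa$ for every $e$.
\end{proof}

\subsection*{The fixed point}
Suppose that $Y$ satisfies \eqref{eq:hyp}. Since $m\geq\lambda g/16$, some $\Delta$ in our list has $20^p\gamma/(\kappa^2m)\leq1/2$. Iterating Lemma~\ref{lem:contract} produces a Cauchy sequence in $Y^V$, whose limit $x$ has $\En(x)=0$. Let $e_*$ be oriented from $u$ to $v$, with numbers $i$ at $u$ and $i'$ at $v$. Then
\[
x_u=c^{i}\,b\,s\,b\,c^{-i'}x_v\qquad\text{for every } s\in S\cup\{1\}.
\]
So the point $bc^{-i'}x_v$ is fixed by every $s\in S$, and hence by $G$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:monster}]
By \cite{Osajda}, there is a sequence of expanders $\Theta$ of girth larger than $6$ with a $C'(1/6)$ labeling by a finite set. Apply Theorem~\ref{thm:fixed} to it. It is shown in \cite{NS} that each of the listed spaces is $p'$-uniformly convex for some $p'\geq 2$, and admits regular graphs with girth tending to infinity and $\gamma_{p'}$ bounded. So \eqref{eq:hyp} holds. The group contains expanders isometrically, so it is not virtually cyclic. The other assertions follow from the facts recalled in Section~\ref{sec:notation}.
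\end{proof}

\section{Proof of Theorem~\ref{thm:cocycle}}

The randomness of $\alpha$ is used only in the following lemma.

\begin{lem}\label{lem:relators}
There is $r\geq3$ such that, almost surely, there are finite multisets $\mathcal R_n$ of $r$-tuples $(u_1,\dots,u_r)$ of words in $T$ with these properties:
\begin{enumerate}
\item $u_1\cdots u_r=1$ in $G_\alpha$;
\item the length of $u_i$ depends only on $n$ and $i$, and tends to infinity with $n$;
\item for a uniform element of $\mathcal R_n$ and each $i$ modulo $r$, the total variation distance from $(u_i,u_{i+1})$ to a pair of independent uniform words of the same lengths tends to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=|\Omega_n|$, so that $\Omega_n$ has at least $3N/2$ edges. A graph with $N$ vertices and at least $5N/4$ edges has a cycle of length at most $\ell_0=\lceil C\log N\rceil$, where $C$ is an absolute constant \cite{AHL}. Removing cycles one at a time, we find at least $N/(4\ell_0)$ edge-disjoint cycles of length at most $\ell_0$. At least $N/(4\ell_0^2)$ of them have a common length $\ell$.

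Concatenate their labels in disjoint batches of $\lceil\ell_0/\ell\rceil$. For large $N$ this gives at least $\sqrt N$ independent uniform words, all trivial in $G_\alpha$, of a common length $L\in[j\ell_0,2j\ell_0]$.

Choose $r\geq3$, independent of $n$, with $|T|^{2\lceil L/r\rceil}\leq N^{1/4}$ for large $N$. Cut all the words at the same places into $r$ subwords of length $\lfloor L/r\rfloor$ or $\lceil L/r\rceil$. The pair $(u_i,u_{i+1})$ is sampled independently at least $\sqrt N$ times from a uniform distribution on at most $N^{1/4}$ values. By the Cauchy--Schwarz inequality, the expected total variation error of its empirical law is at most $N^{-1/8}$. The errors therefore tend to $0$ almost surely along a subsequence.
\end{proof}

Fix such an $\alpha$, write $G=G_\alpha$, and let $Z,\Lambda,X,\omega$ be as in the theorem. Let $\mu$ be the uniform measure on $T$.

\subsection*{Stationary families}
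The group $G$ acts on measurable families $B=(B_z)$ of subsets or measures by
\[
(gB)_z=\omega(g,g^{-1}z)\,B_{g^{-1}z}.
\]
We are looking for an invariant family of sets. Put $y_z(g)=\omega(g,g^{-1}z)\,o$. The cocycle identity gives
\begin{equation}\label{eq:shift}
y_z(gh)=\omega(g,g^{-1}z)\,y_{g^{-1}z}(h).
\end{equation}

A family $\sigma$ of probability measures is \emph{stationary} if it equals $\mu*\sigma=\sum_s\mu(s)\,s\sigma$. Families of probability measures on $\bar X$ form a weak$^*$ compact subset of the dual of $L^1(Z;C(\bar X))$, on which $G$ acts continuously. Let $\delta_o$ be the constant family of Dirac masses at $h_o$, and put
\[
\sigma^{(t)}=\tfrac12(\mu^{*t}+\mu^{*(t+1)})*\delta_o .
\]
Since $\mu^{*2}$ has an atom at the identity, $\|\mu^{*(t+2)}-\mu^{*t}\|_1\to0$. So every limit point of $\sigma^{(t)}$ as $t\to\infty$ is stationary.

We will use a maximum principle: if $F:Z\to[0,1]$ satisfies $F(z)\leq\sum_s\mu(s)F(s^{-1}z)$, then $F$ is essentially constant. Indeed, integration shows that equality holds, strict convexity of $L^2(\nu)$ shows that $F$ is invariant, and the action is ergodic.

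\subsection*{The bounded case}
Suppose that some stationary family $\sigma$ on $\bar X$ gives positive mass to $\bar X_F$. That mass is constant by the maximum principle. After restricting and normalizing, we may assume that it is $1$. For $R>0$, put
\[
a_z(y)=\sigma_z\{h:h(y)<\inf h+R\},\qquad M(z)=\sup_{y\in X}a_z(y).
\]
The function $a_z$ is lower semicontinuous, so $M$ is measurable. The maximum principle shows that $M$ is constant, and we fix $R$ so large that $M>1/2$. The sets $C_z=\{y:a_z(y)>1/2\}$ are open and non-empty. Their diameters are uniformly bounded by \eqref{eq:diam}.

Let $g\in G$ and choose $t$ with $\mu^{*t}(g)>0$. Suppose that $a_z(y)>M-\varepsilon$. Since $\sigma=\mu^{*t}*\sigma$, the corresponding quantity for $g\sigma$ at $y$ is at least $M-\varepsilon/\mu^{*t}(g)$. Taking $\varepsilon$ small, we see that $C_z$ meets $(gC)_z$. Hence $B_z=\bigcup_{g\in G}(gC)_z$ is an invariant family of bounded open sets, as required.

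\subsection*{The boundary case}
Suppose now that no stationary family gives positive mass to $\bar X_F$. Pushing one of them forward, we get a stationary family $\eta$ on $\partial X$. The largest mass $M$ of an atom of $\eta_z$ is constant by the maximum principle. If $M>0$, let $B_z$ be the finite set of atoms of mass $M$. Stationarity gives $B_z\subseteq(sB)_z$ for all $s\in T$, so $B$ is invariant and we are done.

Assume therefore that the measures $\eta_z$ have no atoms. We will derive a contradiction. Put
\[
\theta(K)=\int_Z(\eta_z\otimes\eta_z)\{(\xi,\xi'):(\xi|\xi')_o>K-\delta\}\,d\nu(z),
\]
so that $\theta(K)\to0$ as $K\to\infty$. Let $z$ have law $\nu$, and let $w,w'$ be uniform words of any two lengths, all three being independent. Put $y=y_z(w)$ and $y'=y_z(w')$. We claim that
\begin{equation}\label{eq:tight}
\matP\bigl((y|y')_o>2K+2\delta\bigr)\leq\theta(K)+2\sqrt{\theta(K)} .
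\end{equation}

To see this, sample $\xi$ from $(w\eta)_z$ and, independently, $\xi'$ from $(w'\eta)_z$. By stationarity, given $z$ they are independent with law $\eta_z$. So $(\xi|\xi')_o\leq K-\delta$ outside an event of probability $\theta(K)$.

Next write $\xi=\omega(w,w^{-1}z)\xi_0$, where $\xi_0$ has law $\eta_{w^{-1}z}$. Then $(o|\xi)_y=(o'|\xi_0)_o$ for a point $o'$ determined by $z$ and $w$. If two boundary points both have product larger than $K$ with $o'$, then their mutual product is larger than $K-\delta$. Since $w^{-1}z$ has law $\nu$, Jensen's inequality gives $\matP((o|\xi)_y>K)\leq\sqrt{\theta(K)}$. The same holds for $\xi'$ and $y'$.

Outside these three events, $(y|\xi)_o\geq d(o,y)-K-\delta\geq(y|y')_o-K-\delta$, and likewise for $(y'|\xi')_o$. Thus
\[
K-\delta\geq(\xi|\xi')_o\geq(y|y')_o-K-3\delta,
\]
which proves \eqref{eq:tight}.

We now use the relators. Any closed chain $x_0,x_1,\dots,x_r=x_0$ in $X$ has an index $i$ modulo $r$ with
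\begin{equation}\label{eq:corner}
(x_{i-1}|x_{i+1})_{x_i}\geq\tfrac12\min\{d(x_{i-1},x_i),d(x_i,x_{i+1})\}-\delta .
\end{equation}
Indeed, if $x_i$ is farthest from $x_0$, then $(x_{i\pm1}|x_0)_{x_i}\geq d(x_{i\pm1},x_i)/2$.

Apply this to $x_i=y_z(u_1\cdots u_i)$, for $(u_1,\dots,u_r)\in\mathcal R_n$. Put $z_i=(u_1\cdots u_i)^{-1}z$. By \eqref{eq:shift}, the triple $(x_{i-1},x_i,x_{i+1})$ is isometric to $(y_{z_i}(u_i^{-1}),o,y_{z_i}(u_{i+1}))$. For a fixed relator, $z_i$ has law $\nu$. So the probability of \eqref{eq:corner} at $i$ depends only on $(u_i,u_{i+1})$, and these $r$ probabilities sum to at least $1$. Average over $\mathcal R_n$ and use Lemma~\ref{lem:relators}. We find pairs of lengths, both tending to infinity, for which the points $y,y'$ above satisfy
\[
\matP\Bigl((y|y')_o\geq\tfrac12\min\{d(o,y),d(o,y')\}-\delta\Bigr)\geq\frac1{2r}.
\]

Choose $K$ so that the right side of \eqref{eq:tight} is less than $1/(4r)$, and put $R=4K+6\delta$. It follows that for arbitrarily large $t$, a uniform word $w$ of length $t$ satisfies $\matP(d(o,y_z(w))\leq R)\geq1/(8r)$. For these $t$, the measure $\int\sigma^{(t)}_z\,d\nu(z)$ gives mass at least $1/(16r)$ to the closed set $\{h\in\bar X:\inf h\geq-R\}$. The same is then true for any limit point. This is a stationary family giving positive mass to $\bar X_F$, a contradiction. The first assertion of the theorem is proved.

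\subsection*{Measure equivalence}
Let $\Lambda$ be measure equivalent to $G$, and suppose that it acts non-elementarily on $X$. We may take $X$ to be separable \cite{GST}, and the coupling $\Sigma$ to be ergodic \cite{Furman}. Let $Z\subseteq\Sigma$ be a fundamental domain for $\Lambda$, with the induced action of $G$ and the associated cocycle $\omega$. Extend the family $(B_z)$ to $\Sigma$ by $B_{\lambda z}=\lambda B_z$. The extension is $G$-invariant and $\Lambda$-equivariant. It therefore descends to $G\backslash\Sigma$, where $\Lambda$ preserves a probability measure.

Suppose first that the sets are bounded. Then some ball in $X$ contains them with probability larger than $1/2$. This ball meets all its $\Lambda$-translates, so $\Lambda$ has bounded orbits, which is false.

Suppose instead that they are finite subsets of $\partial X$. Averaging their uniform measures gives a $\Lambda$-invariant probability measure on $\partial X$. Such a measure is carried by the two fixed points of every hyperbolic element. This is impossible for a non-elementary action. \qed

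\end{document}
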